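\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,mathpazo,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{A flow proof of the monotonicity theorems for minimal submanifolds of \(\mathbb{H}^n\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen's time-, space- and null-monotonicity theorems for minimal
submanifolds of \(\mathbb{H}^n\). The flow of an explicit tangent vector field injects one
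sublevel set of the submanifold into another, and its Jacobian is at least the required
ratio of volumes. The proof uses no integration by parts, coarea formula or comparison of
weights, and the submanifold need not be proper. A cut-off of the same field gives the
general weighted theorem in one step, for the natural weight and all weaker weights, with
boundary terms and tube extensions.
\end{abstract}
\maketitle

\section{Introduction}

The volume of a minimal \(k\)-submanifold of \(\mathbb{R}^n\) inside a ball of radius \(r\)
grows at least as fast as \(r^k\). Nguyen \cite{Nguyen} found three hyperbolic counterparts
of this fact, in which the balls are replaced by the sublevel sets of one of the functions
\[
\xi=\cosh\dist(\cdot,O)\quad(\delta=-1),\qquad
\xi=\sinh\dist(\cdot,H)\quad(\delta=+1),\qquad
\xi=\frac1x\quad(\delta=0).
\]
Here \(O\) is a point of \(\mathbb{H}^n\), \(H\) is a totally geodesic hyperplane, \(x\) is
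the height in a half-space model, and \(\delta\) records the case. Fix \(a>0\), with
\(a\geq1\) if \(\delta=-1\), and put
\begin{equation}
\label{eq:Qdelta}
Q_\delta(a,t):=\int_a^t(u^2+\delta)^{\frac k2-1}\,du+\frac1{ka}(a^2+\delta)^{\frac k2}.
\end{equation}
Submanifolds are smooth and immersed, and their volumes are counted with multiplicity.

\begin{theorem}[Time-, space- and null-monotonicity]
\label{thm:main}
Let \(\Sigma\) be a complete minimal \(k\)-submanifold of \(\mathbb{H}^n\) on which
\(\xi\geq a\), and let \(A(t)\in[0,+\infty]\) be the volume of
\(\Sigma_t:=\Sigma\cap\{\xi\leq t\}\). Then
\[
\frac{A(t)}{Q_\delta(a,t)}\quad\text{is non-decreasing in } t.
\]
If \(\Sigma\) has a boundary, this holds as long as \(\Sigma_t\) does not meet it.
\end{theorem}

The three cases are Theorems 1.1, 1.2 and 1.3 of \cite{Nguyen}.\footnote{As in the proofs of
\cite{Nguyen}, the parameter \(t\) is the value of \(\xi\), not a distance.} The case
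\(\delta=-1\), \(a=1\) is due to Anderson \cite{Anderson}. Nguyen first combines Stokes'
theorem and the coarea formula to get a differential inequality for the weighted volume
\(\int_{\Sigma_t}\xi\). A second differential argument, the Comparison Lemma, transfers
monotonicity from one weight to another, and a last lemma checks that it applies to the
uniform weight. In Anderson's case there is also a direct proof, presented by Naff and Zhu
\cite[Section 3]{NZ}. It applies the divergence theorem to a radial field on \(\Sigma_t\)
and compares the resulting flux with \(A'(t)\) by the coarea formula.

We use the flow of a vector field instead of its flux. Writing \(Q=Q_\delta(a,\cdot)\), we
exhibit a field \(Y\) tangent to \(\Sigma\) with
\begin{equation}
\label{eq:two}
\dive_\Sigma Y\geq1,\qquad Y\big(Q(\xi)\big)\leq Q(\xi).
\end{equation}
In time \(\tau\), its flow multiplies volume by at least \(e^\tau\) and \(Q(\xi)\) by at
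most \(e^\tau\), and the theorem follows. We never integrate over a level set or
differentiate \(A\), so the critical values of \(\xi|_\Sigma\) play no role. The compactness
of \(\Sigma_t\), on which Stokes' theorem relies, is not needed either.

In Anderson's case, \(Y\) is the tangential part of the classical field called \(W_1\) in
\cite{NZ}, and the bound on its divergence is known. Flows of positive divergence have been
used to force volume growth in other settings, for instance by Al\'ias, Caminha and do
Nascimento \cite{ACN}. We have not found a monotonicity theorem for minimal submanifolds
proved this way, although the Euclidean case may be folklore.

Nguyen's results also have a weighted form, valid on any manifold with a function whose
Hessian is a multiple of the metric. It extends theorems of Choe and Gulliver \cite{CG}. It
also allows a boundary, along which \(\Sigma\) is continued by a tube, in the manner of the
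exterior cones of Ekholm, White and Wienholtz \cite{EWW}. We prove this form in full as
Theorem \ref{thm:weighted}, by applying the divergence theorem once to a cut-off of the
field. The cut-off is modelled on that of Simon \cite{Simon}, which Chai \cite{Chai} adapted
to surfaces in \(\mathbb{H}^n\) and \(S^n\); see also Brendle \cite[Section 2]{Brendle} for a
Euclidean proof without the coarea formula. The natural weight and the weaker ones are
treated together, so the Comparison Lemma is again not needed.

Section \ref{sec:applications} derives Nguyen's bounds on the renormalised area directly
from Theorem \ref{thm:main}, and Section \ref{sec:curvature} records the case of an upper
curvature bound.

\section{The Minkowskian coordinates of the hyperbolic space}

View \(\mathbb{H}^n\) as one sheet of \(\{\langle p,p\rangle=-1\}\subset\mathbb{R}^{n,1}\),
with induced metric \(g\). Each function \(\xi\) above has the form
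\(\xi(p)=\langle p,e\rangle\) with \(\langle e,e\rangle=\delta\). (When \(\delta=+1\), this
holds on each side of \(H\).) Its gradient is \(e+\xi p\), so
\begin{equation}
\label{eq:xi}
\hess\xi=\xi g,\qquad|\nabla\xi|^2=V(\xi),\quad\text{where }V(t):=t^2+\delta .
\end{equation}
On a minimal submanifold \(\Sigma\), the Laplacian of an ambient function is the trace of its
Hessian over \(T\Sigma\). With \(\nabla^\Sigma\) denoting the tangential gradient, we get
\begin{equation}
\label{eq:on-sigma}
\Delta_\Sigma\xi=k\xi,\qquad|\nabla^\Sigma\xi|^2\leq V(\xi).
\end{equation}

\begin{lemma}
\label{lem:q}
The function \(q:=QV^{-k/2}\) is smooth and positive on \([a,+\infty)\), and
\[
Vq'+ktq=1,\qquad q'\leq0 .
\]
\end{lemma}

\begin{proof}
The identity comes from differentiating \(Q=qV^{k/2}\). It gives \(q'\leq0\) because
\[
ktQ(t)\geq\int_a^t ku\,V(u)^{\frac k2-1}du+V(a)^{\frac k2}=V(t)^{\frac k2}.
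\]
Smoothness and positivity are clear unless \(V(a)=0\), that is, \(\delta=-1\) and \(a=1\). In
that case the substitution \(u=1+v(t-1)\) gives
\(q(t)=(t+1)^{-k/2}\int_0^1v^{\frac k2-1}(2+v(t-1))^{\frac k2-1}dv\), which is smooth and
positive across \(t=1\).
\end{proof}

\section{Monotonicity theorems}

\subsection{The three unweighted theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(Y:=q(\xi)\nabla^\Sigma\xi\). This field vanishes where \(\xi=a\), since these are
minima of \(\xi|_\Sigma\). By \eqref{eq:on-sigma} and Lemma \ref{lem:q},
\[
\dive_\Sigma Y=q'\,|\nabla^\Sigma\xi|^2+k\xi q\geq Vq'+k\xi q=1,
\]
and, where \(\xi>a\),
\[
0\leq Y\big(Q(\xi)\big)=Q(\xi)\,\frac{|\nabla^\Sigma\xi|^2}{V(\xi)}\leq Q(\xi).
\]

Take \(a\leq s<t\) with \(Q(s)>0\), and define \(\tau>0\) by \(e^\tau=Q(t)/Q(s)\). By the
second display, a trajectory of \(Y\) starting in \(\Sigma_s\) cannot leave \(\Sigma_t\)
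during the time interval \([0,\tau]\). It exists on this whole interval, because \(Y\) is
bounded on \(\Sigma_t\) and \(\Sigma\) is complete. The flow \(\phi_\tau\) therefore maps
\(\Sigma_s\) injectively into \(\Sigma_t\). By Liouville's formula, its Jacobian is
\(\exp\int_0^\tau(\dive_\Sigma Y)\circ\phi_\sigma\,d\sigma\geq e^\tau\). Hence
\[
A(t)\geq\vol\phi_\tau(\Sigma_s)\geq e^\tau A(s)=\frac{Q(t)}{Q(s)}A(s).\qedhere
\]
\end{proof}

Only \eqref{eq:xi} was used, so the proof also applies in quotients to which \(\xi\)
descends, such as Fuchsian manifolds.

\subsection{Weights and tube extensions}

Let \(h\) be a \(C^2\) function on a Riemannian manifold \((M,g)\) such that
\begin{equation}
\label{eq:h}
\hess h\geq U(h)\,g,\qquad|\nabla h|^2=V(h),\qquad V'=2U,
\end{equation}
with \(U\) continuous. The main case is \(\hess h=U(h)g\). Let \(\Sigma\) be a minimal
\(k\)-submanifold contained in \(\{h\geq h_0\}\). We split its boundary as
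\(\gamma_0\sqcup\gamma\), where \(\gamma_0\subset\{h=h_0\}\) and either part may be empty.
If \(V(h_0)=0\), we assume as in \cite{Nguyen} that \(\Sigma\cap\{h=h_0\}\) has zero volume.

\begin{definition}
Let \(\psi_\tau\) be the flow of \(\nabla h\) in \(M\). The \emph{tube} \(T\) is parametrised
by \((p,\tau)\mapsto\psi_\tau(p)\) for \(p\in\gamma\) and \(\tau\geq0\), and integrals over
\(T\) are taken with the Jacobian of this map. The \emph{tube extension} of \(\Sigma\) is
\(\tilde\Sigma:=\Sigma\cup T\).
\end{definition}

We consider levels \(t\) for which \(\Sigma\cap\{h\leq t\}\) is compact,
\(T\cap\{h\leq t\}\) has finite volume, and the non-constant gradient lines starting on
\(\gamma\cap\{h<t\}\) reach \(h=t\). These conditions are implicit in \cite{Nguyen}. If
\(\gamma\) lies above the level \(t\), the tube contributes nothing and what follows is
about \(\Sigma\) itself.

\begin{definition}[\cite{Nguyen}]
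A \emph{weight} \((P,c)\) consists of a continuous function \(P\) and a number \(c\). With
\(F_0:=\int_{\gamma_0}|\nabla^\Sigma h|\), put
\[
A(t):=\int_{\tilde\Sigma,\,h\leq t}P(h)+\frac ckF_0,\qquad
Q(t):=\int_{h_0}^tPV^{\frac k2-1}+\frac ckV(h_0)^{\frac k2}.
\]
The \emph{density} is \(\Theta_{(P,c)}:=A/Q\). The \emph{natural weight} is \((U,1)\), for
which \(Q=V^{k/2}/k\). A weight with \(P\geq0\) is \emph{weaker} than the natural one if, on
\((h_0,t]\), the functions \(Q\) and \(V\) are positive and \(P/Q\leq kU/V^{k/2}\).
\end{definition}

This density differs from the one in \cite{Nguyen} only by a constant factor, the volume of
\(S^{k-1}\).

\begin{theorem}[Weighted monotonicity]
\label{thm:weighted}
Let \(h_0<s<t\), with \(V>0\) on \([s,t]\).
\begin{enumerate}
\item If \(U\geq0\) on \([s,t]\), then \(\Theta_{(U,1)}(s)\leq\Theta_{(U,1)}(t)\). If
\(U\leq0\) on \([s,t]\), the opposite inequality holds.
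\item If \((P,c)\) is weaker than the natural weight, then
\(\Theta_{(P,c)}(s)\leq\Theta_{(P,c)}(t)\).
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 3.5 and Remark 3.7]{Nguyen}, and part (2) is what the Comparison
Lemma deduces from it. Both come from one inequality for the operator
\[
Lf:=Vf'+kUf=V^{1-\frac k2}\big(V^{\frac k2}f\big)'.
\]
At a corner of \(f\), the symbol \(f'\) means the left derivative.

\begin{lemma}
\label{lem:test}
Let \(f\) be continuous, piecewise \(C^1\) and non-increasing on \([h_0,+\infty)\), and zero
on \([t,+\infty)\). Then
\begin{equation}
\label{eq:test}
\int_{\tilde\Sigma}Lf(h)+f(h_0)F_0\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
The field \(f(h)\nabla^\Sigma h\) on \(\Sigma\) is Lipschitz with compact support. Since
\(f\geq0\geq f'\), its divergence is
\(f'|\nabla^\Sigma h|^2+f\Delta_\Sigma h\geq Lf\) almost everywhere. (Corners are harmless:
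the gradients of \(h|_\Sigma\) and \(f(h)|_\Sigma\) vanish almost everywhere on any level
set.) Along \(\gamma_0\), the vector \(\nabla^\Sigma h\) is a non-negative multiple of the
inward conormal. So the divergence theorem gives
\[
\int_\Sigma Lf(h)+f(h_0)F_0\leq\int_\gamma f(h)\,|\nabla^\perp h|,
\]
where \(\nabla^\perp h\) is the component of \(\nabla h\) normal to \(\gamma\) in \(M\).

The Jacobian of the tube is
\(J=|d\psi_\tau(e_1\wedge\dots\wedge e_{k-1}\wedge\nabla h)|\), with \((e_i)\) an orthonormal
basis of \(T_p\gamma\). It equals \(|\nabla^\perp h|\) at \(\tau=0\). Along each gradient
line, it either vanishes identically or satisfies
\(\partial_\tau J=J\tr_T\hess h\geq kUJ\). As \(\partial_\tau h=V\), we get
\(\partial_\tau(f(h)J)\geq Lf(h)\,J\). Integrating up to the level \(t\), and then over
\(\gamma\), yields
\[
\int_TLf(h)\leq-\int_\gamma f(h)\,|\nabla^\perp h| .
\]
Add the two inequalities.
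\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
As before, let \(q:=QV^{-k/2}\), so that \(Lq=P\). For the natural weight, \(q\) is the
constant \(1/k\). For a weaker weight, \(Vq'=P-kUq\leq0\). In both cases \(q\) is positive
and non-increasing. In part (2), assume for now that \(V(h_0)>0\). Then in both parts \(q\)
is \(C^1\) on \([h_0,t]\) and \(q(h_0)=c/k\). Define
\[
f(u):=q(u)\left(\frac1{Q(\max(u,s))}-\frac1{Q(t)}\right)\quad\text{for }u\leq t,
\qquad f(u):=0\quad\text{for }u\geq t .
\]
On \([s,t]\) this is \(V^{-k/2}-q/Q(t)\), and \(L(V^{-k/2})=0\). Therefore
\[
Lf=P\left(\frac{\mathbf 1_{u\leq s}}{Q(s)}-\frac{\mathbf 1_{u\leq t}}{Q(t)}\right),\qquad
f(h_0)=\frac ck\left(\frac1{Q(s)}-\frac1{Q(t)}\right),
\]
and the left side of \eqref{eq:test} is exactly \(\Theta_{(P,c)}(s)-\Theta_{(P,c)}(t)\).

If \(P\geq0\) on \([s,t]\), then \(f\) is a product of two non-negative non-increasing
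functions, and Lemma \ref{lem:test} applies to \(f\). For the natural weight with \(U\leq0\)
on \([s,t]\), it applies to \(-f\).

It remains to treat part (2) when \(V(h_0)=0\), in which case \(F_0=0\). Apply the lemma to
\(f(\max(u,h_0+\epsilon))\). The region \(h\leq h_0+\epsilon\) contributes non-negatively,
because \(kUq\geq P\geq0\). Hence \(\int_{\tilde\Sigma,\,h>h_0+\epsilon}Lf(h)\leq0\), and we
let \(\epsilon\to0\).
\end{proof}

For \(h=\xi\) and \(h_0=a\), Lemma \ref{lem:q} says that the weight \((1,a^{-1})\) is weaker
than the natural one. Part (2), with \(\gamma=\partial\Sigma\), thus gives the three
hyperbolic theorems for tube extensions as well.

\begin{remark}
The inequality \(\Theta_{(P,c)}(t)\leq\Theta_{(U,1)}(t)\) for a weaker weight follows in the
same way, by taking \(f=q/Q(t)-V(t)^{-k/2}\) on \([h_0,t]\). The Comparison Lemma
\cite[Lemma 3.11]{Nguyen} also covers submanifolds that are not minimal. We neither use nor
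reprove that statement.
\end{remark}

\section{Application to minimal surfaces in \(\mathbb{H}^n\)}
\label{sec:applications}

Let \(\Sigma\subset\mathbb{H}^n\) be a complete minimal surface that is \(C^2\) up to its
ideal boundary \(\Gamma\). When \(\delta=+1\) or \(0\), assume that its closure avoids
\(\overline H\) or the point \(x=\infty\), respectively. Let \(\rho\) be a defining function
of the sphere at infinity near \(\Gamma\) with \(|d\ln\rho|_g=1\). The expansion of Graham
and Witten \cite{GW} states that
\[
\vol(\Sigma\cap\{\rho\geq\epsilon\})=\frac{|\Gamma|_{\rho^2g}}{\epsilon}+\mathcal A_R(\Sigma)+o(1),
\]
where the \emph{renormalised area} \(\mathcal A_R(\Sigma)\) does not depend on \(\rho\).

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{Nguyen}}]
Suppose that \(\xi\geq a\) on \(\Sigma\), and let \(\ell\) be the length of \(\Gamma\) in the
metric that \(\xi^{-2}g\) induces at infinity. Then
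\[
\mathcal A_R(\Sigma)+\frac12\Big(a-\frac\delta a\Big)\ell\leq0 .
\]
\end{theorem}

The case \(\delta=-1\), \(a=1\) was found independently by Bernstein \cite{Bernstein}.

\begin{proof}
Take for \(\rho\) the function \(2e^{-\dist(\cdot,O)}\), \(2e^{-\dist(\cdot,H)}\) or \(x\).
Then \(\xi=\rho^{-1}-\delta\rho/4\), so the volume of \(\Sigma_t\) is
\(A(t)=\ell t+\mathcal A_R(\Sigma)+o(1)\). For \(k=2\), formula \eqref{eq:Qdelta} reads
\(Q(t)=t-\frac12(a-\delta/a)\). The ratio \(A/Q\) tends to \(\ell\) and is non-decreasing by
Theorem \ref{thm:main}. Thus \(A(t)-\ell Q(t)\leq0\), and we let \(t\to+\infty\).
\end{proof}

\section{Spaces with curvature bounded from above}
\label{sec:curvature}

Let \(r\) be the distance to a point of \(M\), restricted to values below the injectivity
radius, and let \(\kappa>0\). If the sectional curvature is at most \(-\kappa^2\), the
Hessian comparison theorem gives \(\hess r\geq\kappa\coth(\kappa r)(g-dr^2)\). So
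\eqref{eq:h} holds for \(h=\kappa^{-2}\cosh\kappa r\) and \(U=\cosh\kappa r\). If the
curvature is at most \(\kappa^2\), it holds likewise on \(r<\pi/(2\kappa)\) for
\(h=-\kappa^{-2}\cos\kappa r\) and \(U=\cos\kappa r\). The tubes are made of radial
geodesics, and Theorem \ref{thm:weighted}(1) becomes \cite[Theorem 5.2]{Nguyen}.

\end{document}
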